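\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}

\title{A Bochner inequality for vanishing of group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the curvature criterion of Grinbaum-Reizis and Oppenheim for vanishing of cohomology with unitary coefficients, including its sharp consequence for thick affine buildings. The cosine matrix is used to define the inner product on cochains, and a single Bochner inequality then treats all degrees at once.
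\end{abstract}

\section{Introduction}

Garland \cite{Garland} discovered that spectral gaps in the links of a building force the cohomology of groups acting on it to vanish. Ballmann and \'{S}wi\c{a}tkowski \cite{BS} extended his method to unitary coefficients and to general simplicial complexes. For affine buildings the method requires large thickness. Casselman \cite{Casselman} removed this requirement by means of representation theory.

Dymara and Januszkiewicz \cite{DJ} recast the problem, for chamber transitive actions, in terms of angles between subspaces of a Hilbert space. Combining their approach with Kassabov's estimates on such angles \cite{Kassabov}, Grinbaum-Reizis and Oppenheim \cite{GRO} obtained a criterion strong enough to cover every thickness in the affine case. This paper gives a simpler proof of their results. The first of these is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GRO}}]
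\label{thm:building}
Let $G$ be a group with a BN-pair whose building $X$ has dimension $n\geq 2$, finite $1$-dimensional links, and thickness at least $q+1\geq 3$. Let $(m_{ij})$ be its Coxeter matrix and let $\widetilde\mu$ be the least eigenvalue of $C=(-\cos(\pi/m_{ij}))$. Suppose that $\widetilde\mu>1-\frac{q+1}{2\sqrt q}$. Then, for each continuous unitary representation $\pi$ of $G$:
\begin{enumerate}
\item $H^k(X,\pi)=0$ for $1\leq k\leq n-1$.
\item If the $k$-dimensional links of $X$ are finite, where $1\leq k\leq n-1$, then $H^i(G,\pi)=0$ for $1\leq i\leq k$.
\end{enumerate}
\end{theorem}

As in \cite{GRO}, the group $G$ is understood to be closed in $\Aut(X)$, and $H^*(G,\pi)$ is continuous cohomology. The only topological fact we use is that chamber stabilizers are compact and open. The groups $H^*(X,\pi)$ are the cohomology of the complex of $G$-equivariant simplicial cochains.

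\begin{corollary}[{\cite{Casselman}, \cite[Corollary 1.2]{GRO}}]
\label{cor:affine}
If the building of the BN-pair group $G$ is thick, locally finite, and of irreducible affine type and dimension $n\geq2$, then $H^k(G,\pi)=0$ for $1\leq k\leq n-1$ and all continuous unitary representations $\pi$.
\end{corollary}

Both statements come from a criterion for partite complexes, which needs some terminology. Put $I=\{0,\dots,n\}$. Let $X$ be a pure $n$-dimensional simplicial complex that is \emph{$(n+1)$-partite}: its vertices have types in $I$, and each \emph{chamber} ($n$-simplex) has one vertex of each type. We write $X(k)$ for the set of $k$-simplices and $X_\tau$ for the link of $\tau$, with $X_\emptyset=X$. A \emph{panel} is an $(n-1)$-simplex. A pure complex is \emph{gallery connected} if any two chambers are joined by a sequence of chambers in which consecutive ones share a panel. The standing assumptions of \cite{DJ,GRO} on $X$ and a group $G$ are these.
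\begin{enumerate}[label=($\mathcal B$\arabic*)]
\item Each link of dimension $1$ is finite.
\item Each link of positive dimension, including $X$, is gallery connected.
\item Each infinite link, including $X$ if it is infinite, is contractible.
\item $G$ acts on $X$ by type preserving automorphisms, transitively on chambers.
\end{enumerate}

\begin{definition}
For $i\neq j$, let $\lambda_{ij}$ be the second largest eigenvalue of the simple random walk on the link of a simplex of type $I\setminus\{i,j\}$. The \emph{cosine matrix} $A(X)$ has diagonal entries $1$ and off-diagonal entries $-\lambda_{ij}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{GRO}}]
\label{thm:main}
Let $n\geq2$, and let $G\leq\Aut(X)$ be closed in the compact-open topology. Suppose that $(\mathcal B1)$--$(\mathcal B4)$ hold and that $A(X)$ is positive definite. Then both conclusions of Theorem \ref{thm:building} hold for each continuous unitary representation $\pi$ of $G$.
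\end{theorem}

The proof in \cite{GRO} first bounds the angles between intersections of subspaces, using a lemma of Kassabov and a Schur complement estimate. It then proves a direct sum decomposition by a double induction, and finally applies the vanishing theorems of \cite{DJ} to that decomposition. We need none of these steps. Part 1 follows from one inequality, with no induction and no estimate on links of dimension greater than $1$. Part 2 follows from part 1 by dimension shifting.

\paragraph*{Geometric idea of the proof.}
A positive definite cosine matrix is the Gram matrix of the inward unit normals $e_0,\dots,e_n$ of a spherical simplex. Let $\xi$ point to the center of its inscribed ball. We realize cochains as vector valued exterior forms and the coboundary as $\xi\wedge$. Being a cochain then amounts to $n+1$ linear conditions, one for each wall of the simplex. These conditions obey the same pairwise angle bounds as the original subspaces. So the usual spectral gap estimate for a sum of projections, which ordinarily gives property (T), now applies in every degree.

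\paragraph*{Related work.}
The estimate just mentioned (Lemma \ref{lem:gap}) is a weighted form of Kassabov's theorem \cite[Theorem 5.1]{Kassabov}. Its proof by squaring goes back to work on spin chains \cite{Knabe,FNW}. Chen and Liu \cite{CL}, and independently Guo and Zhang (see the account in \cite{CL}), recently used the same argument for random walks on partite complexes. The Euclidean space with Gram matrix $A(X)$ is also familiar: compare the geometric interpretation in \cite{GRO} and the geometric Hecke module in \cite{CLT}. Our contribution is to apply the estimate to the exterior algebra of this space (Lemma \ref{lem:pair} and Proposition \ref{prop:bochner}). For recent extensions and applications of the criterion, which build on \cite{DJ,GRO}, see Marchionna \cite{Marchionna}.

\paragraph*{Structure of this paper.}
Section \ref{sec:hilbert} contains the Bochner inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:complex}, and the results on buildings in Section \ref{sec:building}. The Appendix, which these proofs do not use, recovers the decomposition theorem and the cohomology formula of \cite{GRO}.

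\section{A Bochner inequality in Hilbert spaces}
\label{sec:hilbert}

Let $V_0,\dots,V_n$ be closed subspaces of a Hilbert space $\hh$, where $n\geq0$. Let $P_i$ be the orthogonal projection onto $V_i$, and let $Q_i=1-P_i$. For $\tau\subseteq I$ put $\hh_\tau=\bigcap_{i\notin\tau}V_i$, with $\hh_I=\hh$. These spaces form a complex $\cc=\bigoplus_{k=-1}^n\cc^k$, where
\[
\cc^k=\bigoplus_{|\tau|=k+1}\hh_\tau,\qquad
(d\phi)_\tau=\sum_{a}(-1)^a\phi_{\tau\setminus\{i_a\}}\quad\text{for }\tau=\{i_0<i_1<\cdots\}.
\]

\begin{definition}
Let $A$ be a symmetric matrix indexed by $I$, with $A_{ii}=1$ and $A_{ij}=-\lambda_{ij}\leq0$ for $i\neq j$. We call $A$ \emph{admissible} for $V_0,\dots,V_n$ if it is positive definite and
\begin{equation}
\label{eq:pair}
Q_iQ_j+Q_jQ_i\geq-\lambda_{ij}(Q_i+Q_j)\qquad(i\neq j).
\end{equation}
\end{definition}

Inequality \eqref{eq:pair} can be rewritten as $(Q_i+Q_j)^2\geq(1-\lambda_{ij})(Q_i+Q_j)$. It therefore says that the spectrum of $P_i+P_j$ avoids the open interval $(1+\lambda_{ij},2)$.

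\begin{theorem}
\label{thm:exact}
If there is an admissible matrix for $V_0,\dots,V_n$, then $\cc$ is exact at $\cc^k$ for all $k\leq n-1$, and $V_0+\dots+V_n$ is closed.
\end{theorem}

We begin by placing $\cc$ in a larger Hilbert space. Fix an admissible matrix $A$, and let $w\in\mathbb R^I$ solve $Aw=\mathbf 1=(1,\dots,1)$. Write $w=w^+-w^-$ for its positive and negative parts. These have disjoint supports, so $\langle Aw^+,w^-\rangle\leq0$, and
\[
0\leq\langle \mathbf 1,w^-\rangle=\langle Aw,w^-\rangle\leq-\langle Aw^-,w^-\rangle .
\]
Hence $w^-=0$, and $w_i=1+\sum_{j\neq i}\lambda_{ij}w_j\geq1$.

Let $E$ be a Euclidean space with a basis $e_0,\dots,e_n$ such that $\langle e_i,e_j\rangle=A_{ij}$. The vector $\xi=\sum_iw_ie_i$ satisfies
\[
\langle\xi,e_i\rangle=1,\qquad\|\xi\|^2=\sum_iw_i .
\]
Give the exterior algebra $\Lambda E$ its induced inner product, and put $\kk=\hh\otimes\Lambda E$. The operators $P_i,Q_i$ act on the first factor. The operators $\eps(u)=u\wedge$, for $u\in E$, act on the second and satisfy the standard relation
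\[
\eps(u)\eps(v)^*+\eps(v)^*\eps(u)=\langle u,v\rangle .
\]
Writing $\eps_i=\eps(e_i)$ and $d=\eps(\xi)$, we get
\begin{equation}
\label{eq:car}
\eps_id^*+d^*\eps_i=1,\qquad dd^*+d^*d=\sum_iw_i .
\end{equation}
Since $e_i$ is a unit vector, $q_i=\eps_i^*\eps_i$ is an orthogonal projection. Hence so is $R_i=Q_iq_i$, and $\|R_i\phi\|=\|Q_i\eps_i\phi\|$.

Each $\phi\in\kk$ has a unique expansion $\phi=\sum_\tau\phi_\tau\otimes\bigwedge_{i\in\tau}(w_ie_i)$, with factors in increasing order. In these coordinates $d=\xi\wedge$ is given by the coboundary formula above. Moreover, $Q_i\eps_i\phi=0$ exactly when $\phi_\tau\in V_i$ for all $\tau\not\ni i$. We may therefore identify
\[
\cc=\bigcap_i\ker R_i\subseteq\kk ,
\]
with $\cc^k\subseteq\hh\otimes\Lambda^{k+1}E$. From now on $\cc$ carries the inner product of $\kk$. Let $\Pi$ be the orthogonal projection onto $\cc$, so that the adjoint of $d\colon\cc\to\cc$ is $\delta=\Pi d^*$.

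The choice of inner product on $E$ is made for the sake of the next lemma.

\begin{lemma}
\label{lem:pair}
For $i\neq j$ we have $R_iR_j+R_jR_i\geq-\lambda_{ij}(R_i+R_j)$.
\end{lemma}

\begin{proof}
Let $F$ be the plane spanned by $e_i$ and $e_j$. Then $\Lambda E=\Lambda F\otimes\Lambda(F^\perp)$, and $q_i,q_j$ act only on $\Lambda F$, preserving its grading. So $\kk$ splits into three orthogonal summands invariant under $R_i$ and $R_j$, and we check each one.

On $\Lambda^0F$ we have $q_i=q_j=1$, and the claim is \eqref{eq:pair}. On $\Lambda^2F$ we have $q_i=q_j=0$. On $\Lambda^1F=F$, the operators $q_i,q_j$ project onto the lines perpendicular to $e_i,e_j$, so $\|q_iq_j\|=|\langle e_i,e_j\rangle|=\lambda_{ij}$. On this summand, therefore, $\|R_iR_j\|\leq\lambda_{ij}$ and
\[
2|\langle R_i\phi,R_j\phi\rangle|\leq2\lambda_{ij}\|R_i\phi\|\|R_j\phi\|\leq\lambda_{ij}\bigl(\|R_i\phi\|^2+\|R_j\phi\|^2\bigr).\qedhere
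\]
\end{proof}

\begin{lemma}
\label{lem:gap}
The operator $L=\sum_iw_iR_i$ satisfies $L\geq1-\Pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pair} and the equation $Aw=\mathbf 1$,
\[
L^2\geq\sum_iw_i^2R_i-\sum_{i<j}\lambda_{ij}w_iw_j(R_i+R_j)=\sum_iw_i(Aw)_iR_i=L .
\]
So the spectrum of $L$ lies in $\{0\}\cup[1,\infty)$. Its kernel is $\bigcap_i\ker R_i=\cc$.
\end{proof}

\begin{proposition}[Bochner inequality]
\label{prop:bochner}
Every $\phi\in\cc$ satisfies
\[
\|d\phi\|^2+\|\delta\phi\|^2\geq\sum_iw_i\|P_i\phi\|^2 .
\]
\end{proposition}

\begin{proof}
Since $Q_i\eps_i\phi=0$, the first identity in \eqref{eq:car} gives $Q_i\eps_id^*\phi=Q_i\phi$. Lemma \ref{lem:gap} then yields
\[
\|(1-\Pi)d^*\phi\|^2\leq\sum_iw_i\|R_id^*\phi\|^2=\sum_iw_i\|Q_i\phi\|^2 .
\]
Subtract this from $\|d\phi\|^2+\|d^*\phi\|^2=\sum_iw_i\|\phi\|^2$, which is the second identity in \eqref{eq:car}.
\end{proof}

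\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $k\leq n-1$. A form killed by every $\eps_i$ has top degree $n+1$. Hence $\sum_iq_i\geq c$ on the finite dimensional space $\Lambda^{k+1}E$, for some $c>0$. For $\phi\in\cc^k$ we have $\eps_i\phi=\eps_iP_i\phi$, so $\|P_i\phi\|\geq\|\eps_i\phi\|$. As $w_i\geq1$, Proposition \ref{prop:bochner} gives
\begin{equation}
\label{eq:hodge}
\|d\phi\|^2+\|\delta\phi\|^2\geq\sum_i\|\eps_i\phi\|^2\geq c\|\phi\|^2 .
\end{equation}
Thus $d\delta$ restricts to a self-adjoint operator $\geq c$ on the closed subspace of $k$-cocycles. It is invertible there, so every $k$-cocycle is a coboundary.

Finally, if $\phi\in\cc^{n-1}$ is orthogonal to $\ker d$, then $\delta\phi=0$, and \eqref{eq:hodge} gives $\|d\phi\|^2\geq c\|\phi\|^2$. So $d\cc^{n-1}=V_0+\dots+V_n$ is closed.
\end{proof}

\section{Vanishing of cohomology for partite complexes}
\label{sec:complex}

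We now deduce Theorem \ref{thm:main}. Fix a chamber $\triangle$, identify its faces with their types $\tau\subseteq I$, and write $G_\tau$ for their stabilizers. Put $B=G_I$ and $K_i=G_{I\setminus\{i\}}$. Given a unitary representation $(\pi,\uu)$ of $G$, define
\[
\hh=\uu^B,\qquad V_i=\uu^{K_i}\subseteq\hh .
\]
The following lemma is essentially in \cite[Section 4]{DJ}. Its proof includes a graph computation that also appears in \cite{CL}.

\begin{lemma}
\label{lem:dictionary}
Assume $(\mathcal B1)$, $(\mathcal B2)$ and $(\mathcal B4)$.
\begin{enumerate}
\item $\uu^{G_\tau}=\hh_\tau$ for all $\tau\subseteq I$.
\item If $A(X)$ is positive definite, it is admissible for $V_0,\dots,V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume $\tau\neq I$. Let $G'\leq G_\tau$ be generated by the $K_i$ with $i\notin\tau$. By $(\mathcal B4)$, $K_i$ is transitive on the chambers containing the panel $I\setminus\{i\}$. So the orbit $G'\triangle$ is closed under adjacency across panels containing $\tau$. By $(\mathcal B2)$ it consists of all chambers containing $\tau$. Since $B\leq G'$, we get $G'=G_\tau$, and the claim follows.

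2. Let $Y$ be the link of the face $I\setminus\{i,j\}$, and let $M$ be its random walk operator. The graph $Y$ is finite, connected and bipartite. Hence $\lambda_{ij}\geq0$ unless $Y$ is a single edge. In that case $\lambda_{ij}=-1$, which positive definiteness excludes.

The edges of $Y$ correspond to the chambers containing $I\setminus\{i,j\}$. Let $p_i$ be the projection on $\ell^2(Y(1))$ that averages over chambers with the same panel of type $I\setminus\{i\}$, and define $p_j$ likewise. Give each vertex of $Y$ its degree as weight, and define $U\colon\ell^2(Y(0))\to\ell^2(Y(1))$ by $Uf(\{x,y\})=f(x)+f(y)$. Then
\[
UU^*=p_i+p_j,\qquad U^*U=1+M .
\]
So the spectrum of $p_i+p_j$ avoids $(1+\lambda_{ij},2)$. That is, $1-p_i$ and $1-p_j$ satisfy \eqref{eq:pair}.

For $v\in\hh$ set $\hat v(g\triangle)=\pi(g)v$, where $g\in G_{I\setminus\{i,j\}}$. The map $v\mapsto\hat v$ is a positive multiple of an isometry from $\hh$ into $\ell^2(Y(1))\otimes\uu$. The projection $P_iv$ is the average of $\pi(g)v$ over the finite set $K_i/B$. Hence this map intertwines $P_i$ with $p_i\otimes1$, and likewise for $j$. So $Q_i$ and $Q_j$ satisfy \eqref{eq:pair} as well.
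\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Order the vertices of each simplex by type. An equivariant cochain is determined by its values on the faces $\tau$ of $\triangle$, and these are arbitrary vectors of $\uu^{G_\tau}=\hh_\tau$. So the equivariant cochain complex is $\cc^0\to\dots\to\cc^n$. Now apply Lemma \ref{lem:dictionary} and Theorem \ref{thm:exact}.
\end{proof}

\begin{remark}
\label{rem:links}
This argument uses neither $(\mathcal B3)$, nor a topology on $G$, nor faithfulness of the action. It therefore applies to $G_\tau$ acting on any link $X_\tau$ of dimension at least $2$, because $A(X_\tau)$ is a principal submatrix of $A(X)$.
\end{remark}

For part 2 we use three basic facts about continuous cohomology with Fr\'echet coefficients \cite[Chapter IX]{BW}. It vanishes in positive degrees for compact groups. It has long exact sequences for short exact sequences of modules that split as topological vector spaces. And $H^*(K,\Map(K/K',\uu))\cong H^*(K',\uu)$ for an open subgroup $K'\leq K$ (Shapiro's lemma). They have the following standard consequence.

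\begin{lemma}
\label{lem:shift}
Let a locally compact group $K$ act on a countable contractible complex $Y$, with open stabilizers and finitely many orbits of simplices, preserving an ordering of the vertices of each simplex. Let $(\pi,\uu)$ be a continuous unitary representation of $K$. If $H^i(K_\sigma,\pi)=0$ for all nonempty simplices $\sigma$ and all $1\leq i\leq k$, then $H^i(K,\pi)\cong H^i(Y,\pi)$ for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Give $F^p=\Map(Y(p),\uu)$ the product topology. Transposing a chain contraction of $Y$ gives a continuous contracting homotopy of $0\to\uu\to F^0\to F^1\to\cdots$. By Shapiro's lemma, $H^i(K,F^p)=0$ for $1\leq i\leq k$. Let $Z^p\subseteq F^p$ be the cocycles. For $1\leq i\leq k$, the sequences $0\to Z^p\to F^p\to Z^{p+1}\to0$ give
\[
H^i(K,Z^0)\cong H^{i-1}(K,Z^1)\cong\dots\cong H^1(K,Z^{i-1})\cong(Z^i)^K/d\bigl((F^{i-1})^K\bigr).
\]
The first term is $H^i(K,\pi)$ and the last is $H^i(Y,\pi)$.
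\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
By $(\mathcal B1)$ and $(\mathcal B2)$, the adjacency graph of the chambers is locally finite and connected. So $X$ is countable and the open subgroup $B$ has finite orbits on $X$. As $G$ is closed in $\Aut(X)$, the group $B$ is compact.

We show by downward induction on $\tau\subseteq I$ that $H^i(G_\tau,\pi)=0$ for $1\leq i\leq k$. The case $\tau=\emptyset$ is the assertion.

If $X_\tau$ is finite, then $G_\tau$ is a finite union of cosets of $B$, hence compact, and we are done. Otherwise $X_\tau$ is contractible by $(\mathcal B3)$. Its dimension exceeds $k$, since a link of dimension at most $k$ lies in one of dimension $k$. The stabilizers in $G_\tau$ of its nonempty simplices are conjugate to groups $G_\eta$ with $\eta\supsetneq\tau$. By induction and Lemma \ref{lem:shift}, $H^i(G_\tau,\pi)\cong H^i(X_\tau,\pi)$ for $1\leq i\leq k$. These groups vanish by part 1 and Remark \ref{rem:links}.
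\end{proof}

\section{Vanishing of cohomology for BN-pair groups}
\label{sec:building}

It remains to bound the cosine matrix of a building, which we do as in \cite[Section 4]{GRO}. The input is the classical description of the spectrum of a generalized polygon (\cite{FH}; see also \cite[Section 6.5]{BCN}). Let $Y$ be the incidence graph of a finite generalized $m$-gon with all degrees at least $3$. Then the degrees on its two sides are constants $s+1$ and $t+1$, with $s=t$ if $m$ is odd. Every eigenvalue $\lambda\in(0,1)$ of its simple random walk satisfies
\begin{equation}
\label{eq:FH}
\lambda^2=\frac{s+t+2\sqrt{st}\cos(2\pi h/m)}{(s+1)(t+1)}\qquad\text{for some integer }0<h<m/2 .
\end{equation}

\begin{lemma}
\label{lem:polygon}
If $s,t\geq q\geq2$, then the second largest eigenvalue $\lambda$ of $Y$ satisfies $0\leq\lambda\leq\frac{2\sqrt q}{q+1}\cos(\pi/m)$.
\end{lemma}

\begin{proof}
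We have $\lambda\geq0$ because $Y$ is bipartite with more than two vertices. If $m=2$, then \eqref{eq:FH} forces $\lambda=0$. If $m=3$, then $s=t$ and $\lambda\leq\frac{\sqrt s}{s+1}\leq\frac{\sqrt q}{q+1}$. If $m\geq4$, then $\cos(2\pi/m)\geq0$ and
\[
\lambda^2\leq\frac12\Bigl(1-\frac{s-1}{s+1}\cdot\frac{t-1}{t+1}\Bigr)+2\cos(2\pi/m)\,\frac{\sqrt s}{s+1}\cdot\frac{\sqrt t}{t+1}.
\]
The right side decreases in $s,t\geq1$. At $s=t=q$ it equals $\frac{4q}{(q+1)^2}\cos^2(\pi/m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:building}]
Condition $(\mathcal B1)$ is assumed, and $(\mathcal B4)$ holds for every BN-pair. Links in a building are buildings, which gives $(\mathcal B2)$. A spherical building whose panels lie in finitely many chambers is finite. A non-spherical building is contractible by the Solomon--Tits theorem \cite[Section 4.12]{AB}. This gives $(\mathcal B3)$.

The link of a simplex of type $I\setminus\{i,j\}$ is a finite generalized $m_{ij}$-gon. Put $\kappa=\frac{2\sqrt q}{q+1}$. For a unit vector $x\in\mathbb R^I$, write $|x|=(|x_i|)_i$. Lemma \ref{lem:polygon} gives
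\[
\langle A(X)x,x\rangle\geq1-\kappa+\kappa\langle C|x|,|x|\rangle\geq1-\kappa+\kappa\widetilde\mu>0 .
\]
So Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
In affine type $C$ is positive semidefinite \cite[Theorem 6.8.12]{Davis}, so $\widetilde\mu\geq0>1-\frac{3}{2\sqrt2}$. All vertex links are finite. Apply Theorem \ref{thm:building} with $q=2$ and $k=n-1$.
\end{proof}

\appendix

\section{The decomposition theorem and the computation of cohomology}

Two further results of \cite{GRO} also follow from Theorem \ref{thm:exact}. In the setting of Section \ref{sec:hilbert}, let $\hh^\tau$ be the orthogonal complement in $\hh_\tau$ of $\sum_{i\in\tau}\hh_{\tau\setminus\{i\}}$.

\begin{theorem}
\label{thm:decomposition}
If there is an admissible matrix for $V_0,\dots,V_n$, then $\hh_\tau=\bigoplus_{\eta\subseteq\tau}\hh^\eta$ for every $\tau\subseteq I$. The sum is direct, but need not be orthogonal.
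\end{theorem}

This contains \cite[Theorem 2.6]{GRO}, which assumes that $A$ is positive definite for $\lambda_{ij}=\cos\angle(V_i,V_j)=\|P_iP_j-P_{V_i\cap V_j}\|$. Indeed, on $(V_i\cap V_j)^\perp$ we then have $\|P_iP_j\|\leq\lambda_{ij}$, so $(P_i+P_j)^2\leq(1+\lambda_{ij})(P_i+P_j)$ there. On $V_i\cap V_j$ we have $P_i+P_j=2$. Hence \eqref{eq:pair} holds.

The proof below is the usual passage from exactness of Koszul complexes to distributivity of subspaces; compare \cite[Chapter 1]{PP}.

\begin{proof}
Write $V_T=\bigcap_{t\in T}V_t$, with $V_\emptyset=\hh$. For disjoint $S,T\subseteq I$, consider the complex $\cc(S,T)=\bigoplus_{\tau\subseteq S}V_{T\cup(S\setminus\tau)}$. It has the same coboundary formula as $\cc$, and we grade it by $|\tau|$. We claim that it is exact in degrees less than $|S|$.

For $T=\emptyset$ this is Theorem \ref{thm:exact}, applied to $(V_i)_{i\in S}$. We proceed by induction on $|T|$. Let $t\notin S\cup T$. Separating the terms according to whether $t\in\tau$ shows that $\cc(S\cup\{t\},T)$ is, up to a shift, the mapping cone of the inclusion $\cc(S,T\cup\{t\})\subseteq\cc(S,T)$. So there are exact sequences
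\[
H^p\bigl(\cc(S\cup\{t\},T)\bigr)\to H^p\bigl(\cc(S,T\cup\{t\})\bigr)\to H^p\bigl(\cc(S,T)\bigr).
\]
By induction the first term vanishes for $p\leq|S|$, and the third for $p<|S|$. This proves the claim, and also shows that the second map is injective for $p=|S|$.

The cohomology of $\cc(S,T)$ in degree $|S|$ is $V_T/\sum_{i\in S}V_{T\cup\{i\}}$. Composing the injections just obtained, with $S=\eta$ and $T$ increasing from $\emptyset$ to $I\setminus\eta$, we get
\begin{equation}
\label{eq:distributive}
\hh_\eta\cap\sum_{i\in\eta}V_i=\sum_{i\in\eta}\hh_{\eta\setminus\{i\}} .
\end{equation}
The left side is closed by Theorem \ref{thm:exact}. Thus $\hh_\eta=\hh^\eta+\sum_{i\in\eta}\hh_{\eta\setminus\{i\}}$, and induction gives $\hh_\tau=\sum_{\eta\subseteq\tau}\hh^\eta$.

Suppose that $\sum_\eta v_\eta=0$ with $v_\eta\in\hh^\eta$ not all zero. Choose $\eta$ maximal with $v_\eta\neq0$. Every other nonzero term lies in $V_i$ for some $i\in\eta$. So $v_\eta$ lies in the space \eqref{eq:distributive}. It is also orthogonal to that space, which is a contradiction.
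\end{proof}

Now return to the setting of Section \ref{sec:complex}, with $\hh=\uu^B$. Let $D$ be the order complex of the nonempty faces of $\triangle$ that have finite link. For $\sigma\subseteq I$, let $D_\sigma\subseteq D$ be spanned by the faces not containing $\sigma$. If $X$ is finite, then $G$ is compact and there is nothing to compute. Otherwise the decomposition gives the following formula, by the argument of Dymara and Januszkiewicz \cite[Theorem 7.1]{DJ}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, if $X$ is infinite, then
\[
H^*(G,\pi)\cong\bigoplus_{\sigma\subseteq I}\widetilde H^{*-1}(D_\sigma;\hh^\sigma),
\]
and these spaces are Hausdorff.
\end{corollary}

\begin{proof}
From the barycentric subdivision of $X$, delete the barycenters of the simplices $\tau$ with infinite link, in order of increasing dimension. At each stage the deleted vertices are pairwise non-adjacent, and the link of each is a subdivision of the contractible complex $X_\tau$. So the remaining complex $X_D$ is contractible.

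The group $G$ acts on $X_D$ with compact open stabilizers and strict fundamental domain $D$. By Lemma \ref{lem:shift}, $H^*(G,\pi)\cong H^*(X_D,\pi)$. This isomorphism is topological: by averaging over the stabilizers, the resolution $F^*$ in that lemma is relatively injective \cite[Chapter IX]{BW}.

An equivariant cochain assigns to each simplex $\tau_0\subset\dots\subset\tau_p$ of $D$ a vector of $\hh_{\tau_p}=\bigoplus_{\sigma\subseteq\tau_p}\hh^\sigma$. This direct sum is topological by the open mapping theorem. Also, $\sigma\subseteq\tau_p$ exactly when the simplex is not in $D_\sigma$. The equivariant complex is therefore the direct sum of the relative cochain complexes of the pairs $(D,D_\sigma)$ with coefficients in $\hh^\sigma$. Since $D$ is a finite cone, their cohomology groups are the Hausdorff spaces $\widetilde H^{*-1}(D_\sigma;\hh^\sigma)$.
\end{proof}

\end{document}
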